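\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, mathtools, mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\rd}{\mathrm{rd}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hg}{\widehat{\mathfrak{g}}}
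\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}

\title[Tautological generation for $2$-Calabi--Yau categories]
{Tautological generation of BPS cohomology for $2$-Calabi--Yau categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Davison--Hennecart and Schiffmann--Vasserot showed that the affinized BPS cohomology of a
preprojective algebra is generated by the reduced virtual class under tautological classes.
Davison and Hennecart asked whether this persists for $2$-Calabi--Yau categories.
We prove that it does whenever the good moduli space is proper, for every class on which
the Euler form is negative and for every class admitting a framing.
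We also show that it fails without properness, even if all cohomology classes of the moduli
stack are allowed to act.

The proof rests on a splitting theorem which needs no properness: the BPS sheaf is a direct
summand of the direct image of the constant sheaf on the framed moduli space.
As consequences, we present BPS cohomology in the proper case as a Frobenius algebra, and we
extend Markman's generation theorem to singular moduli spaces in the Kuznetsov components of
cubic and Gushel--Mukai fourfolds.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivations}

Markman \cite{Mar} proved that the cohomology of a smooth projective moduli space of stable
sheaves on a K3 or abelian surface is generated by tautological classes.
Following \cite{ES, Bea}, he wrote the diagonal as a Chern class of the complex $\RHom(E,F)[1]$.
This is possible because distinct stable objects of the same slope have no morphisms between them.
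The argument stops working once there are strictly semistable objects: two objects sharing a
composition factor may have nonzero morphisms, and the moduli stack is usually singular.

In that situation the cohomology of the moduli space is replaced by \emph{BPS cohomology}.
Let $\sA$ be a $2$-Calabi--Yau (2CY for short) abelian category, let $\fM_d$ be the stack of its
objects of class $d$, and let $M_d$ be the good moduli space.
The dimensional reduction theorem of Kinjo \cite{Kin} identifies $\mH^{\BM}_*(\fM_d)$ with the
vanishing cycle cohomology of a $3$-Calabi--Yau category.
Cohomological integrality then provides a perverse sheaf $\cB_d$ on $M_d$ and subspaces
\[
 \g_d=\mH^*(M_d,\cB_d)\ \subset\ \hg_d=\g_d\otimes\Q[u]\ \subset\ \mH^{\BM}_*(\fM_d),
\]
the BPS cohomology and its affinization.
The space $\hg_d$ is a module over $\mH^*(\fM_d)$ and contains the reduced virtual class
$[\fM_d]^{\rd}$. The analogue of Markman's theorem is the equality
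\begin{equation}\label{eq:gen}
 \hg_d=R_d\cap[\fM_d]^{\rd},
\end{equation}
where $R_d\subset\mH^*(\fM_d)$ is the tautological ring.

A theorem of this form for sheaves on symplectic surfaces was obtained by
Davison--Hennecart--Kinjo--Schiffmann--Vasserot \cite[Theorem 7.5]{DHKSV}.
For preprojective algebras, \eqref{eq:gen} was proved by Davison--Hennecart \cite{DH} and by
Schiffmann--Vasserot \cite{SV}, generalizing the Kirwan surjectivity theorem of
McGerty--Nevins \cite{MN}.
Davison and Hennecart ask whether the same phenomenon occurs for 2CY categories, and they point
out a version of the question for $0$-shifted symplectic stacks.
We show that the answer is positive for proper moduli spaces and negative in general.

\subsection{Tautological generation}

Our assumptions on $\sA$ are listed in \S\ref{ssec:moduli}. We write $\chi$ for the Euler form.
A \emph{framing} is, roughly, an exact functor $V$ to vector spaces which kills none of the
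relevant simple objects (Definition \ref{dfn:framing}).
The ring $R_d$ is generated by the Chern classes of $V$ and the K\"unneth components of the
Chern classes of $\RHom(E,F)$.
If $\chi(d,d)<0$, there is always a framing of the form $\Ext^1(P,-)$ with $P\in\sA$.

\begin{thm*}[Theorem \ref{thm:main}]
Suppose that $\chi(d,d)<0$, or more generally that $d$ admits a framing.
If $M_d$ is proper, then $\hg_d=R_d\cap[\fM_d]^{\rd}$.
\end{thm*}

The class $d$ need not be primitive, and it need not contain a simple object.
We leave out only the classes without a framing; for these the expected dimension
$2-\chi(d,d)$ of $M_d$ is at most two.
The proof also determines the relations: $\g_d$ is a Frobenius algebra whose trace is a virtual
integral (Corollary \ref{cor:frob}).
Since no surface is involved, the theorem applies to noncommutative K3 surfaces.

\begin{cor*}[Corollary \ref{cor:kuz}]
Let $X$ be a smooth cubic or Gushel--Mukai fourfold, and let $\fM_d$ be the stack of Bridgeland
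semistable objects in its Kuznetsov component with a Mukai vector $d$ of positive square.
Then $\hg_d$ is generated by $[\fM_d]^{\rd}$ under the K\"unneth components of the Chern
character of the universal object on $X\times\fM_d$.
\end{cor*}

\subsection{Non-proper moduli spaces}

Every 2CY category is locally modeled on preprojective algebras, so \eqref{eq:gen} always holds
on stalks over $M_d$. It does not always hold globally, whatever meaning is given to the word
tautological.

\begin{thm*}[Theorem \ref{thm:counter}]
There are a 2CY category $\sA$ and a class $d$ with $\chi(d,d)<0$ such that
$\mH^*(\fM_d)\cap[\fM_d]^{\rd}\neq\hg_d$.
\end{thm*}

This also answers the question for $0$-shifted symplectic stacks.
A general statement survives if $\fM_d$ is replaced by the space $N$ of pairs $(E,s)$ where
$s\in V(E)$ generates $E$, as in \cite{JS}.
Write $q\colon N\to M_d$ for the projection, $v$ for the rank of $V$, and $n=2v-\chi(d,d)$.

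\begin{thm*}[Theorem \ref{thm:split}]
For every 2CY category and every class $d$ with a framing, $\cB_d$ is a direct summand of
$q_*\Q_N[n]$. In particular $\g_d$ is a quotient of $\mH^*(N)$.
\end{thm*}

This is the main step towards the first theorem.
Nakajima \cite{Nak} cut out the diagonal of a quiver variety by a section of a vector bundle.
For a general 2CY category we have no ambient quiver variety, but the restriction of his bundle
to the singular space $N\times N$ still makes sense as a topological vector bundle.
Its Euler class is tautological and is supported on the diagonal.
It therefore defines a pairing on the sheaf $\cB_d$, whose nondegeneracy can be checked on stalks.
There we use the theorem of \cite{DH, SV} and the description of the BPS Lie algebra in \cite{DHSM2}.

\subsection{Plan of the paper}

Section \ref{sec:bps} collects the known results on BPS sheaves that we use.
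Section \ref{sec:framed} constructs framings and the class on the diagonal.
Section \ref{sec:gen} contains the splitting theorem and the generation theorem.
Section \ref{sec:app} gives the applications and the counterexample.

\medskip
\textbf{Notation and conventions}.
\begin{itemize}
\item We work over $\C$. Sheaves and cohomology have rational coefficients, functors are derived,
and Tate twists are omitted.
\item Sheaves on a derived stack are sheaves on its classical truncation.
We write $\omega$ for the dualizing complex and $\DD$ for Verdier duality.
\item Once $d\neq0$ is fixed we drop it from the notation, and we put
$\chi=\chi(d,d)$ and $D=2-\chi$.
\end{itemize}

\section{$2$-Calabi--Yau categories and BPS sheaves}\label{sec:bps}

This section fixes the setting and states the results that we take from the literature.

\subsection{Moduli stacks}\label{ssec:moduli}

We use the usual setting of BPS cohomology, see \cite{Dav2, DHSM2, DHKSV}.
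Let $\sC$ be a dg category of finite type with a left 2CY structure.
Let $\sA$ be an extension-closed abelian subcategory of finite length in the category of
pseudo-perfect $\sC$-modules, without negative $\Ext$ groups, whose short exact sequences are
the distinguished triangles with terms in $\sA$.
Objects have an additive class in some abelian group.
The Euler form depends only on classes, and only the zero object has class zero.
We assume the following:
\begin{itemize}
\item The objects of class $d$ form an open substack $\fM_d$ of the derived moduli stack of
objects, of finite type and with affine diagonal.
\item There is a separated good moduli space $p\colon\fM_d\to M_d$, whose points are the
semisimple objects. The direct sum maps $M_d\times M_e\to M_{d+e}$ are finite.
\item There is a determinant line bundle on these stacks, compatible with direct sums, on which
the scalar automorphisms of nonzero objects have positive weight.
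\end{itemize}
We call such an $\sA$ a \emph{2CY category}.
The stack $\fM=\fM_d$ is quasi-smooth and $0$-shifted symplectic, with tangent complex
$\RHom(E,E)[1]$, and on $\fM\times\fM$ we have Serre duality
$\RHom(F,E)^\vee\cong\RHom(E,F)[2]$ \cite{BD}.
Removing the trivial part of the obstruction space gives a quasi-smooth stack
$\fM^{\rd}\to\fM$ with the same classical truncation \cite[\S2.3.4]{DHKSV}.
Its tangent complex has class $[\cO]-[\RHom(E,E)]$, and its virtual class is $[\fM]^{\rd}$.

The stack $B\Gm$ acts on $\fM$ by tensor product.
Pulling back along the action and taking the coefficient of the generator of $\mH^2(B\Gm)$
defines a derivation $\partial$ of $\mH^*(\fM)$ of degree $-2$. Let $\mH^*(\fM)_0$ be its kernel.
For any $u\in\mH^2(\fM)$ with $\partial u=1$ we have
\[
 \mH^*(\fM)=\mH^*(\fM)_0[u],\qquad \partial=d/du .
\]
For now, $u$ is the normalized first Chern class of the determinant line bundle.

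\subsection{BPS sheaves}

Put $\cH=p_*\omega_{\fM}[\chi]$. Its hypercohomology is $\mH^{\BM}_*(\fM)$, and $[\fM]^{\rd}$
has degree $-D$.
For a quiver $Q$ and a dimension vector $m$, let $\fM_{Q,m}\to M_{Q,m}$ be the stack of modules
over the preprojective algebra with its good moduli space, and let $G(m)=\prod_i\GL_{m_i}$.
These modules form a 2CY category whose Euler form is the symmetrized Euler form of $Q$.

\begin{thm}[\cite{Dav2, DHSM1, DHSM2}]\label{thm:bps}
\leavevmode
\begin{itemize}
\item[(i)] The complex $\cH$ lies in nonnegative perverse degrees.
The BPS sheaf $\cB$ underlies a polarizable pure Hodge module, so it is semisimple and self-dual.
It comes with a morphism $\cB\to\cH$ which extends to a split monomorphism
$\cB\otimes\Q[u]\to\cH$.
\item[(ii)] Let $x\in M$ correspond to $\bigoplus_iF_i^{\oplus m_i}$, with the $F_i$ simple and
distinct. Let $Q$ be a quiver whose double has $\dim\Ext^1(F_i,F_j)$ arrows from $i$ to $j$.
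Then $(M,x)$ and $(M_{Q,m},0)$ have a common \'etale neighborhood over which the classical
truncations of $\fM$ and $\fM_{Q,m}$ are isomorphic.
The isomorphism is the identity on the stabilizer $G(m)$, and it identifies the two morphisms
$\cB\to\cH$.
\end{itemize}
\end{thm}

We write $Z\subset M$ for the support of $\cB$, and $\g$, $\hg$ for the hypercohomology of
$\cB$ and $\cB\otimes\Q[u]$.

\subsection{Dimensional reduction}

The next statement is due to \cite{DHKSV}; see also \cite[\S2]{SV}.
We need its second part for sheaves, so we include the argument.

\begin{prop}\label{prop:module}
The class $[\fM]^{\rd}$ belongs to $\hg$.
For $y\in\mH^k(\fM)$, the composite $\cB\otimes\Q[u]\to\cH\xrightarrow{y}\cH[k]$ factors through
$(\cB\otimes\Q[u])[k]$.
\end{prop}

\begin{proof}
For the first part see \cite[\S7.5]{DHKSV}.
The stack $\mathbf{T}^*[-1]\fM$ parametrizes objects with an endomorphism.
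Let $\varphi$ be its Donaldson--Thomas sheaf, $\tilde p$ the map to its good moduli space
$\widetilde M$, and $\varpi\colon\widetilde M\to M$ the projection.
Kinjo's theorem \cite{Kin} says that the direct image of $\varphi$ on $\fM$ is
$\omega_{\fM}[\chi]$. Hence $\varpi_*\tilde p_*\varphi\cong\cH$, compatibly with the action of
$\mH^*(\fM)$.
By the integrality theorem and the support lemma \cite{BDIKP, DHKSV}, $\tilde p_*\varphi$ is the
part of class $d$ of
\[
 \Sym\Bigl(\bigoplus_{e\neq0}(\cB_e\boxtimes\Q_{\mathbb{A}^1})\otimes\Q[u]\Bigr),
\]
where $M_e\times\mathbb{A}^1\subset\widetilde M_e$ is the locus of scalar endomorphisms and
$\Sym$ is formed using direct sums. The first symmetric power gives $\cB\otimes\Q[u]\to\cH$.

Let $i\colon M\times\mathbb{A}^1\to\widetilde M$ be the inclusion.
The morphism $\varpi_*i_*i^!\tilde p_*\varphi\to\cH$ commutes with $y$.
On the $l$-th symmetric power it is induced by
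$\mH^*_{\mathbb{A}^1}(\mathbb{A}^l)\to\mH^*(\mathbb{A}^l)$, with support in the small diagonal.
This is an isomorphism for $l=1$ and zero for $l\geq2$.
So the morphism is a split epimorphism onto $\cB\otimes\Q[u]$ followed by the inclusion,
which proves the claim.
\end{proof}

\begin{lem}\label{lem:weight}
The action of $\mH^*(\fM)_0$ on $\cH$ restricts to an action on $\cB$, and
$\hg=\g\otimes\Q[u']$ for every $u'\in\mH^2(\fM)$ with $\partial u'=1$.
\end{lem}

\begin{proof}
The action of $B\Gm$ also gives a morphism $\partial\colon\cH\to\cH[-2]$ satisfying the Leibniz
rule with respect to $\mH^*(\fM)$.
It vanishes on $\cB$, because $\cH[-2]$ lies in perverse degrees at least two.
Thus it acts on $\cB\otimes\Q[u]$ as $d/du$.
If $\partial y=0$, the morphism $y\colon\cB\to(\cB\otimes\Q[u])[k]$ is killed by $d/du$, so it
lands in $\cB[k]$. The last claim follows since $u'-u\in\mH^*(\fM)_0$.
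\end{proof}

\subsection{Preprojective algebras}

Scaling the arrows shows that $\mH^*(\fM_{Q,m})=\mH^*(BG(m))$.
It also identifies the hypercohomology of $p_*\Q$, $\cH$, $\cB$ and $\DD\cB$ on $M_{Q,m}$ with
their stalks at the origin.

\begin{thm}\label{thm:quiver}
Let $Q$ be a quiver, possibly with loops.
\begin{itemize}
\item[(i)] \cite[Theorem 1.1 and Corollary 1.2]{DH}, \cite{SV}.
We have $\hg_{Q,m}=\mH^*(BG(m))\cap[\fM_{Q,m}]^{\rd}$. This space is zero unless $m$ is a root.
\item[(ii)] \cite{DHSM2}.
With the commutator of the (sign-twisted) Hall product, $\bigoplus_m\g_{Q,m}$ is the positive
half of a generalized Kac--Moody algebra for the symmetrized Euler form of $Q$.
A vertex $i$ without loops gives Chevalley generators $e_i,f_i,h_i$.
\item[(iii)] \cite{Tod, Dav1}, see also \cite{DH}.
Take a King stability condition for which all semistable modules of dimension $m$ are stable,
and let $\pi\colon Y\to M_{Q,m}$ be their moduli space.
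Restriction to the stable locus induces an isomorphism $\cB\cong\pi_*\Q_Y[\dim Y]$, and takes the
reduced virtual class to the fundamental class.
\end{itemize}
\end{thm}

By (i), the space $\hg_{Q,m}$ lies in degrees at least $-D$, so the reduced virtual class lies in
$\g_{Q,m}$. Lemma \ref{lem:weight} then gives
\begin{equation}\label{eq:localgen}
 \g_{Q,m}=\mH^*(BG(m))_0\cap[\fM_{Q,m}]^{\rd}.
\end{equation}
Together with Theorem \ref{thm:bps} and Proposition \ref{prop:module}, this has the following
consequence for an arbitrary 2CY category.

\begin{cor}\label{cor:stalk}
The cohomology sheaves of $\cB$ and $\DD\cB$ vanish in degrees below $-D$, and
$[\fM]^{\rd}\in\g$.
At a point $x$ as in Theorem \ref{thm:bps} (ii), the stalk of $p_*\Q$ is $\mH^*(BG(m))$, and
$\mH^*(BG(m))_0$ preserves the subspace $\cB_x\subset\cH_x$.
\end{cor}

\section{Framed moduli spaces}\label{sec:framed}

We now construct the space $N$ and a morphism $\Phi$ from its dualizing complex to a shift of
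its constant sheaf.

\subsection{Framings}

\begin{dfn}\label{dfn:framing}
A \emph{framing} for $d$ is a dg functor $V$ from pseudo-perfect $\sC$-modules to complexes of
vector spaces with the following properties:
\begin{itemize}
\item[(i)] If $S$ is a composition factor of an object of class $d$, then $V(S)$ is a
finite-dimensional vector space in degree zero. It is nonzero if the object lies over $Z$.
\item[(ii)] The functor $V$ induces a vector bundle of constant rank $v>0$ on $\fM_d$.
\end{itemize}
The \emph{tautological ring} $R\subset\mH^*(\fM)$ is generated by the Chern classes of $V$ and the
K\"unneth components of the Chern classes of $\RHom(E,F)$ on $\fM\times\fM$.
\end{dfn}

For modules over an algebra one can take the underlying vector space, and for Gieseker semistable
sheaves one can take $\mH^0(E(l))$ with $l\gg0$. Framings also exist in the abstract setting.

\begin{prop}\label{prop:exist}
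If $\chi(d,d)<0$ and $Z\neq\emptyset$, there is an object $P\in\sA$ such that
$V=\RHom(P,-)[1]$ is a framing for $d$.
\end{prop}

\begin{proof}
Define the type of a point of $M$ to be the list of classes and multiplicities of its simple
summands. By Theorem \ref{thm:bps} (ii) and quasi-compactness, only finitely many types occur.

Take $x\in Z$, with data $(F_i,Q,m)$. Then $m$ is a root with full support, so $Q$ is connected.
Since $(m,m)=\chi(d,d)<0$, the Perron--Frobenius theorem gives a dimension vector $\delta$ with
positive entries which pairs negatively with every vertex.
By \cite[Theorems 1.2 and 8.1]{CB}, a vector in the fundamental region which is not isotropic and
has no entry equal to one is the dimension vector of a simple module over the preprojective algebra.
This applies to $k\delta$ for $k\geq2$, and by scaling there are such modules arbitrarily close to
the origin.
Theorem \ref{thm:bps} (ii) at the point $\bigoplus_iF_i^{\oplus k\delta_i}$ now gives a simple
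object $P_x\in\sA$ with
\[
 \chi(P_x,F_i)<0\quad\text{for all }i,\qquad \chi(P_x,P_x)=k^2(\delta,\delta)<0.
\]
For large $k$, the second formula shows that $P_x$ differs from every composition factor $S$ of
every object of class $d$.
Schur's lemma and Serre duality then show that $\RHom(P_x,S)$ is concentrated in degree one, where
it has dimension $-\chi(P_x,S)$.
Let $P$ be the sum of the $P_x$, with one point $x$ for each type occurring in $Z$.
\end{proof}

Fix a framing, and from now on put $u=c_1(V)/v$, as Lemma \ref{lem:weight} allows.
On a complex of weight one we have $\partial\,\mathrm{ch}_k=\mathrm{ch}_{k-1}$.
Hence $R$ is stable under $\partial$, and $R=R_0[u]$ with $R_0=R\cap\mH^*(\fM)_0$.
Since $\partial c_k(V)=(v-k+1)c_{k-1}(V)$, the leading terms in $u$ of the top two Chern classes are
\begin{equation}\label{eq:leading}
 c_v(V)=u^v+\cdots,\qquad c_{v-1}(V)=v\,u^{v-1}+\cdots .
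\end{equation}

The points of $M$ with a simple summand killed by $V$ form a closed subset, because the direct sum
maps are finite. This subset is disjoint from $Z$.
We replace $M$ by its complement, which changes neither $\mH^*(M,\cB)$ nor $\mH^*_c(M,\cB)$.

We say that $s\in V(E)$ \emph{generates} $E$ if it lies in $V(E')$ for no proper subobject
$E'\subset E$. Let $N\subset\Tot_{\fM}(V)$ be the locus of such pairs. Exactness of $V$ gives
\begin{equation}\label{eq:inj}
 f\in\Hom(E,F),\quad V(f)s=0\quad\Longrightarrow\quad f=0
\end{equation}
for $(E,s)\in N$ and $F\in\fM$. In particular the points of $N$ have no automorphisms.

\begin{lem}\label{lem:git}
The locus $N$ is the semistable locus of $\Tot_{\fM}(V)$ over $M$ for the line bundle $\det V$.
It is an algebraic space, and $q\colon N\to M$ is proper.
\end{lem}

\begin{proof}
Since $V$ has weight one, $M$ is also the good moduli space of $\Tot_{\fM}(V)$.
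We apply the Hilbert--Mumford criterion \'etale locally on $M$.
A degeneration of $(E,s)$ under a one-parameter subgroup is a $\Z$-filtration of $E$ with
$s\in V(E_{\geq0})$, and its weight is $\sum_ii\dim V(\mathrm{gr}_iE)$.
If $s$ generates $E$, then $E_{\geq0}=E$, so every nontrivial degeneration has positive weight.
If $s\in V(E')$ with $E'\neq E$, placing $E'$ in degree $0$ and $E/E'$ in degree $-1$ gives a
negative weight.
So $N$ is the semistable locus and consists of stable points with trivial stabilizers.
It is therefore the relative GIT quotient, which is proper over $M$.
\end{proof}

Put $n=2v-\chi$. Pullback along the smooth morphism $N\to\fM$ gives
$\cH\to q_*\omega_N[-n]$. Restricting it to $\cB$ and dualizing, we obtain
\[
 \iota\colon\cB\to q_*\omega_N[-n],\qquad \iota^\vee\colon q_*\Q_N[n]\to\DD\cB .
\]
The image of $[\fM]^{\rd}$ under $\iota$ is the virtual class $[N]^{\rd}$ of
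$N^{\rd}=N\times_{\fM}\fM^{\rd}$.

\subsection{The diagonal}

Write $((E,s),(F,t))$ for the universal point of $N\times N$.
Evaluation at $s$, and the Serre dual of evaluation at $t$, are morphisms
\begin{equation}\label{eq:monad}
 V(E)^\vee[-2]\xrightarrow{\ b\ }\RHom(E,F)\xrightarrow{\ a\ }V(F).
\end{equation}
Let $K$ be the cone of $a$. Suppose that $\Ext^i(V(E)^\vee,V(F))=0$ for $i=1,2$.
Then $b[1]$ lifts uniquely to a morphism $V(E)^\vee[-1]\to K$, whose cone $\cW$ sits in a triangle
\begin{equation}\label{eq:W}
 K\to\cW\to V(E)^\vee\to K[1].
\end{equation}
Let $\sigma$ be the image of $t$ under $V(F)\to K\to\cW$.
The pair $(\cW,\sigma)$ is unique up to isomorphism.

The required vanishing holds in two situations.
\begin{itemize}
\item[(a)] It holds on all of $N\times N$ after extending scalars to the soft sheaf of continuous
functions.
\item[(b)] Let $U\to M$ be \'etale with $U$ affine.
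Then \eqref{eq:monad} is defined on the square of $\Tot_{\fM}(V)\times_MU$, where vector bundles
have no higher cohomology. We obtain an algebraic pair $(\cW,\sigma)$ on the derived space
$N_U\times N_U$.
\end{itemize}
By uniqueness, the pair in (b) induces the pullback of the pair in (a).

\begin{lem}\label{lem:zero}
The complex $\cW$ is a vector bundle of rank $n$, with class
\[
 [\cW]=[V(F)]+[V(E)^\vee]-[\RHom(E,F)].
\]
The section $\sigma$ vanishes exactly on the diagonal.
In situation \textup{(b)} its classical zero scheme is $N_U\times_NN_U$.
\end{lem}

\begin{proof}
At a point, $\cW$ has cohomology in degrees $-1,0,1$.
In degree $-1$ it is the kernel of $\Hom(E,F)\to V(F)$, and in degree $1$ it is dual to the kernel
of $\Hom(F,E)\to V(E)$. Both vanish by \eqref{eq:inj}.

Over any classical affine test scheme, \eqref{eq:W} shows that $\mH^0(K)\to\cW$ is injective.
So $\sigma$ vanishes if and only if $t=V(f)s$ for some $f\colon E\to F$.
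Such an $f$ is surjective at every point, because $t$ generates $F$.
Its kernel has class zero, so $f$ is an isomorphism of framed objects.
\end{proof}

Let $\Delta$ be the diagonal of $N$. The localized Euler class of $(\cW,\sigma)$ is an element of
\[
 \mH^{2n}_\Delta(N\times N)=\mH^{2n}(N,\Delta^!(\DD\omega_N\boxtimes\Q_N))
 =\Hom(\omega_N,\Q_N[2n]).
\]
We regard it as a morphism
\[
 \Phi\colon\omega_N[-n]\to\Q_N[n].
\]
Explicitly, a Borel--Moore class $\gamma$ gives a class $\gamma\boxtimes1$ with coefficients in
$\omega_N\boxtimes\Q_N=\mathrm{pr}_2^!\Q_N$.
Its product with the localized Euler class has coefficients in
$\Delta^!\mathrm{pr}_2^!\Q_N=\Q_N$, and this product is $\Phi(\gamma)$.
If $\gamma$ comes from an ordinary homology class, then $\Phi(\gamma)$ is the slant product of
$c_n(\cW)$ with that class. Lemma \ref{lem:zero} therefore gives
\begin{equation}\label{eq:taut}
 \Phi(\mH_*(N))\subset R|_N .
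\end{equation}

\begin{prop}\label{prop:excess}
Let $U\to M$ be \'etale with $U$ affine. In $\mH^*(N_U)$ we have
\[
 \Phi([N]^{\rd})=(-1)^{v-1}c_{v-1}(V).
\]
\end{prop}

\begin{proof}
We use the relative virtual classes of \cite{Kha}.
A quasi-smooth morphism $f\colon X\to X'$ of virtual relative dimension $r$ has a class in
$\mH^{-2r}(X,f^!\Q)$, compatible with composition and base change.
For the derived zero locus of a section this is the localized Euler class.
For a closed immersion its image in $\mH^*(X)$ is the top Chern class of the normal bundle.

Consider the derived zero locus of $\sigma$ in $N_U^{\rd}\times N_U$, where the second factor is
taken to be classical. Let $T$ be its open and closed part supported on the diagonal of $N_U$.
The projection $\mathrm{pr}_2\colon T\to N_U$ is a composite of two quasi-smooth morphisms, and by
the description of $\Phi$ above its class is $\Phi([N]^{\rd})$.
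By Lemma \ref{lem:zero} it is an isomorphism on classical truncations, hence a quasi-smooth closed
immersion. Its normal bundle has class
\[
 [\cW|_\Delta]-[\mathbb{T}_{N^{\rd}}]
 =\bigl([V]+[V^\vee]-[\RHom(E,E)]\bigr)-\bigl([V]+[\cO]-[\RHom(E,E)]\bigr),
\]
which is $[V^\vee]-[\cO]$. So it has rank $v-1$ and top Chern class $c_{v-1}(V^\vee)$.
\end{proof}

\section{Tautological generation}\label{sec:gen}

The subject of this section is the morphism of perverse sheaves
\[
 \Psi=\iota^\vee\circ q_*\Phi\circ\iota\colon\ \cB\to\DD\cB .
\]

\begin{thm}\label{thm:split}
For every 2CY category and every class with a framing, $\Psi$ is an isomorphism.
In particular $\cB$ is a direct summand of $q_*\Q_N[n]$.
\end{thm}

We first treat quivers, then deduce the general case, and finally prove the generation theorem.

\subsection{The splitting for preprojective algebras}

Let $Q$ be a quiver and $m\neq0$ a dimension vector.
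Choose nonzero vector spaces $W_i$, and use the framing $V(E)=\bigoplus_i\Hom(W_i,E_i)$.

\begin{prop}\label{prop:local}
The map
\[
 \mH^*(BG(m))_0\to\mH^*(M_{Q,m},\DD\cB),\qquad y\mapsto\iota^\vee(y\,c_{v-1}(V))
\]
is surjective.
\end{prop}

\begin{proof}
Being a morphism of complexes on $N$, the map $\Phi$ commutes with cup products.
By Proposition \ref{prop:excess}, the map in question is therefore
$y\mapsto\pm\Psi(y\cap[\fM]^{\rd})$.
In view of \eqref{eq:localgen}, it suffices to show that $\Psi$ is bijective on hypercohomology.

Let $Q'$ be obtained from $Q$ by adding a vertex $\infty$ and $\dim W_i$ arrows from $\infty$ to
each $i$. Put $m'=(m,1)$.
The modules of dimension $m'$ generated at $\infty$ are the stable modules for a generic King
stability condition. Their moduli space is the Nakajima quiver variety
\[
 Y=\{(x,s,j)\mid \mu(x)+sj=0,\ s\text{ generates}\}/G(m).
\]
Here $x$ is a representation of the doubled quiver on a graded space $E$, the map $\mu$ is the
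moment map, and $s\colon W\to E$, $j\colon E\to W$ are graded maps.
The variety $Y$ is smooth of dimension $n$, and $N=\{j=0\}$ is a closed subscheme
$\varepsilon\colon N\to Y$.
We regard $M_{Q,m}$ as a closed subscheme of $M_{Q',m'}$ by adding the simple module $S_\infty$.
The composite of $\iota$ with pushforward along $\varepsilon$ is a morphism
\[
 \rho\colon\cB\to\pi_*\omega_Y[-n]=\pi_*\Q_Y[n],
\]
whose target is perverse by Theorem \ref{thm:quiver} (iii).

\smallskip
\emph{Step 1: $\Psi$ is the pullback under $\rho$ of the Poincar\'e pairing on $\pi_*\Q_Y[n]$.}
Write $(E,x,s,j)$ and $(F,x',t,j')$ for the two points of $Y\times Y$.
Let $L$ be the space of graded maps $E\to F$, and let $L'$ be the space of maps $E\to F$ along the
arrows of the doubled quiver. Following \cite[\S7.3]{Nak}, consider the complex
\[
 L\xrightarrow{\ \xi\mapsto(x'\xi-\xi x,\ -\xi s,\ j'\xi)\ }
 L'\oplus V(F)\oplus V(E)^\vee
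 \xrightarrow{\ (\eta,\alpha,\beta)\mapsto d^1\eta+\alpha j+t\beta\ }L,
\]
where $d^1\eta$ is the linearized preprojective relation.
Since $s$ and $t$ generate, the first map is injective and the second is surjective.
The middle cohomology is a vector bundle of rank $n$, with the section $(0,t,-j)$.
This section vanishes exactly when the two triples are isomorphic.
So its zero scheme is the diagonal, and its localized Euler class is the Thom class of the
diagonal of $Y$.

For $j=j'=0$, the complex $L\to L'\to L$ computes $\RHom(E,F)$, and the complex above is a
totalization of \eqref{eq:monad}. Hence the bundle and its section restrict to $(\cW,\sigma)$.
It follows that $\varepsilon_*\Phi$ is the composite
\[
 \varepsilon_*\omega_N[-n]\to\omega_Y[-n]=\Q_Y[n]\to\varepsilon_*\Q_N[n],
\]
as claimed.

\smallskip
\emph{Step 2: $\rho$ is injective on hypercohomology.}
Take $0\neq\alpha\in\g_{Q,m}=\g_{Q',(m,0)}$.
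In the Lie algebra of Theorem \ref{thm:quiver} (ii) for $Q'$, we have $[f_\infty,\alpha]=0$ for
weight reasons, and $[h_\infty,\alpha]=-v\alpha$.
Thus $[f_\infty,[e_\infty,\alpha]]=v\alpha$, and $[e_\infty,\alpha]\neq0$.
By Theorem \ref{thm:quiver} (iii), the restriction of $[e_\infty,\alpha]$ to the stable locus is
nonzero.

One of the two Hall products in this bracket is supported on modules with $S_\infty$ as a
submodule. These modules are unstable.
The other is defined by the stack of modules with $S_\infty$ as a quotient.
This is the closed substack $\{j=0\}=\Tot_{\fM}(V)\times B\Gm$, a vector bundle over
$\fM\times B\Gm$, and the product is the pushforward of the pullback of $\alpha$.
So the restriction of $[e_\infty,\alpha]$ is $\pm\rho(\alpha)$.

\smallskip
\emph{Step 3.}
The morphism $\rho$ underlies a morphism of pure Hodge modules.
Write $\cB=\cK\oplus\cB'$ with $\cK=\ker\rho$.
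By Step 2 the hypercohomology of $\cK$ vanishes, and so does that of $\DD\cK\cong\cK$.
Since $\pi$ is projective and $\pi_*\Q_Y[n]$ is perverse, the Poincar\'e pairing is a polarization
of $\pi_*\Q_Y[n]$ up to sign \cite[Th\'eor\`eme 5.3.1]{Sai}.
A polarization is nondegenerate on every Hodge submodule.
By Step 1, $\Psi$ therefore induces an isomorphism $\cB'\cong\DD\cB'$.
Hence it is bijective on hypercohomology.
\end{proof}

\subsection{The splitting for 2CY categories}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Take $x\in M$ with data $(F_i,Q,m)$, and put $W_i=V(F_i)^\vee$.
Use the \'etale chart of Theorem \ref{thm:bps} (ii).
At the closed point over $x$, the bundles $V$ and $\bigoplus_i\Hom(W_i,E_i)$ are the same
representation of $G(m)$.
Since $p$ is closed and $p_*$ is exact on quasi-coherent sheaves, this identification extends to
an isomorphism of bundles after shrinking the chart.
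By Lemma \ref{lem:git}, the space $N$ depends only on the stack and the bundle.
So the chart identifies $N$, $\iota$ and $\iota^\vee$ with their counterparts for $Q$.
By Proposition \ref{prop:local}, every element of the stalk $(\DD\cB)_x$ has the form
$\iota^\vee(y\,c_{v-1}(V))$ with $y\in\mH^*(BG(m))_0$.

Now return to $\sA$. By Corollary \ref{cor:stalk}, the germ $y\cap[\fM]^{\rd}$ lies in $\cB_x$.
Proposition \ref{prop:excess}, applied to $\sA$, gives
\[
 \Psi(y\cap[\fM]^{\rd})=\iota^\vee\bigl(y\,\Phi([N]^{\rd})\bigr)
 =(-1)^{v-1}\iota^\vee(y\,c_{v-1}(V)).
\]
Thus $\Psi$ is surjective on stalks.
The stalks of $\cB$ and $\DD\cB$ have the same finite dimension, so $\Psi$ is an isomorphism.
\end{proof}

Note that we did not need the chart to respect the derived structures or the complexes
$\RHom(E,F)$. Proposition \ref{prop:excess} holds on the two sides separately.

\subsection{Generation by the virtual class}

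By Lemma \ref{lem:weight}, the ring $\mH^*(\fM)_0$ acts on $\mH^*_c(M,\cB)$, and hence on its dual
$\mH^*(M,\DD\cB)$. The maps $\iota$, $\iota^\vee$ and $\Psi$ are linear over this ring.

\begin{lem}\label{lem:top}
For $y\in\mH^*(\fM)_0$, the following equalities hold in $\mH^*(M,\DD\cB)$:
\begin{gather*}
 \iota^\vee(y\,u^k)=0\qquad(0\leq k<v-1),\\
 (-1)^{v-1}\Psi(y\cap[\fM]^{\rd})=\iota^\vee(y\,c_{v-1}(V))=v\,\iota^\vee(y\,u^{v-1}).
\end{gather*}
\end{lem}

\begin{proof}
By linearity we may take $y=1$.
The class $\iota^\vee(u^k)$ has degree $2k-n=-D-2(v-1-k)$, so it vanishes for $k<v-1$ by
Corollary \ref{cor:stalk}. With \eqref{eq:leading}, this also gives the last equality.
The remaining equality is in degree $-D$.
By the same corollary, a class of this degree is a section of the lowest cohomology sheaf of
$\DD\cB$. So the equality can be checked locally, where it follows from
Proposition \ref{prop:excess}.
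\end{proof}

\begin{thm}\label{thm:main}
Let $\sA$ be a 2CY category. Suppose that $\chi(d,d)<0$, or that $d$ admits a framing.
Then the image of $\mH^*_c(M,\cB)\to\g$ is contained in $R_0\cap[\fM]^{\rd}$.
If $M$ is proper, then
\[
 \g=R_0\cap[\fM]^{\rd},\qquad \hg=R\cap[\fM]^{\rd}.
\]
\end{thm}

\begin{proof}
If $Z$ is empty, then $\hg$ and $[\fM]^{\rd}$ vanish.
Otherwise Proposition \ref{prop:exist} lets us assume that a framing is given.

Let $\alpha\in\g$ come from $\mH^*_c(M,\cB)$.
Since $q$ is proper, $\iota(\alpha)$ comes from $\mH^*_c(N,\omega_N)=\mH_{-*}(N)$.
By \eqref{eq:taut}, the class $\Phi(\iota(\alpha))$ is the restriction of an element of $R=R_0[u]$.
The bundle $V$ has a nowhere vanishing section on $N$, so the monic polynomial $c_v(V)$ restricts
to zero. Dividing by it, we can write
\[
 \Phi(\iota(\alpha))=\sum_{k=0}^{v-1}y_k\,u^k\big|_N,\qquad y_k\in R_0 .
\]
Lemma \ref{lem:top} now gives
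\[
 \Psi(\alpha)=\iota^\vee(y_{v-1}u^{v-1})=\frac{(-1)^{v-1}}{v}\,\Psi(y_{v-1}\cap[\fM]^{\rd}).
\]
Since $\Psi$ is invertible by Theorem \ref{thm:split}, we conclude that
$\alpha=(-1)^{v-1}v^{-1}\,y_{v-1}\cap[\fM]^{\rd}$.
Both sides lie in $\g$, so the equality also holds before the shrinking of $M$ made in
Section \ref{sec:framed}.

If the original space $M$ is proper, so is $Z$, and $\mH^*_c(M,\cB)=\g$.
This gives $\g\subset R_0\cap[\fM]^{\rd}$.
The opposite inclusion and the formula for $\hg$ follow from Corollary \ref{cor:stalk} and
Lemma \ref{lem:weight}.
\end{proof}

\section{Applications and a counterexample}\label{sec:app}

We draw two consequences of Theorem \ref{thm:main}, and then show that its properness assumption
cannot be dropped.

\subsection{Relations}

Suppose that $M$ is proper and that a framing is given.
The class $[\fM]^{\rd}\in\mH^*_c(M,\cB)$ defines a class $[N]^{\rd}$ in the ordinary homology of
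$N$. Put
\[
 \tau(y)=\int_{[N]^{\rd}}y\,c_{v-1}(V),\qquad y\in R_0 .
\]

\begin{cor}\label{cor:frob}
Cap product with $[\fM]^{\rd}$ induces an isomorphism
\[
 R_0/\{y\mid \tau(yy')=0\text{ for all }y'\in R_0\}\cong\g .
\]
If $\g$ is nonzero, it is thus, up to a shift by $D$, a graded commutative Frobenius algebra with
socle in degree $2D$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:split}, $\Psi$ defines a perfect pairing on $\g$.
By Lemma \ref{lem:top}, its value on $y\cap[\fM]^{\rd}$ and $y'\cap[\fM]^{\rd}$ is $\pm\tau(yy')$.
Every element of $\g$ has this form by Theorem \ref{thm:main}.
\end{proof}

\subsection{Kuznetsov components}

Let $X$ be a smooth cubic or Gushel--Mukai fourfold.
Its Kuznetsov component is a smooth and proper 2CY dg category.
Take any Bridgeland stability condition in the distinguished component constructed in
\cite{BLMNPS, PPZ}.
The semistable objects of a fixed phase form a 2CY category whose good moduli spaces are proper
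\cite{BLMNPS}. Recall that the square of a Mukai vector $d$ is $-\chi(d,d)$.

\begin{cor}\label{cor:kuz}
Let $d$ be any Mukai vector of positive square.
Then $\hg_d$ is generated by $[\fM_d]^{\rd}$ under the K\"unneth components of the Chern character
of the universal object on $X\times\fM_d$.
The space $\g_d$, and the intersection cohomology of the closure of the stable locus in $M_d$,
vanish in odd degrees. As Hodge structures they are subquotients of sums of Tate twists of tensor
powers of $\mH^*(X)$.
\end{cor}

\begin{proof}
Use the framing of Proposition \ref{prop:exist}.
By the Grothendieck--Riemann--Roch theorem, $R$ is contained in the ring generated by the stated
K\"unneth components. So the first claim follows from Theorem \ref{thm:main} and
Proposition \ref{prop:module}.
As a mixed Hodge structure, this ring is a quotient of the symmetric algebra on a sum of Tate
twists of $\mH^*(X)$, and $X$ has no odd cohomology.
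Finally, $\cB$ is semisimple and restricts to $\Q[D]$ on the stable locus, so it contains the
intersection complex of the closure as a direct summand.
\end{proof}

\subsection{A counterexample}

Let $Q$ be the quiver with vertices $0$ and $1$, one loop at $0$, and four arrows from $0$ to $1$.
Let $S$ be the simple module of dimension $(1,0)$ on which all arrows act by zero.
Let $\sA$ be the category of finite-dimensional modules over the preprojective algebra of $Q$ which
do not have $S$ as a composition factor.
This is a Serre subcategory, defined in each dimension by an open subset of the good moduli space.
So it is a 2CY category, and its BPS sheaves are obtained by restriction.
Take $d=(1,2)$, for which $\chi(d,d)=-8$.

\begin{thm}\label{thm:counter}
For this category, $\mH^*(\fM_d)\cap[\fM_d]^{\rd}$ is a proper subspace of $\hg_d$.
\end{thm}

\begin{proof}
The two loops of the doubled quiver act by scalars and do not enter the relations.
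Hence the classical truncation of $\fM_{Q,d}$ is $\C^2\times\fX\times B\Gm$, where
\[
 \fX=\bigl[\{(a,b)\in\Hom(\C^4,\C^2)\times\Hom(\C^2,\C^4)\mid ab=0\}/\GL_2\bigr].
\]
Let $\Lambda=\{ba=0\}\subset\fX$ be the nullcone.
A module of dimension $d$ has $S$ as a composition factor exactly when it lies over the origin of
$M_{Q,d}$. Therefore
\[
 \fM_d=\mathfrak{U}\times B\Gm,\qquad
 \mathfrak{U}=(\C^2\times\fX)\setminus(\{0\}\times\Lambda).
\]
The locus in $\fX$ where $a$ is surjective is the stable locus for a generic King stability
condition. It is $Y=T^*\Gr$ with $\Gr=\Gr(2,4)$, and $Y\cap\Lambda$ is the zero section. Put
\[
 U=(\C^2\times Y)\setminus(\{0\}\times\Gr).
\]
By Theorem \ref{thm:quiver} (iii), restriction identifies $\hg_d$ with $\mH^*(U\times B\Gm)$ and
sends $[\fM_d]^{\rd}$ to $1$.
So we have to show that $\mH^*(\mathfrak{U})\to\mH^*(U)$ is not surjective.

The Thom class in $\mH^{12}_{\{0\}\times\Gr}(\C^2\times Y)$ maps to zero in
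$\mH^{12}(\C^2\times Y)$, because of the factor $\C^2$.
It is therefore the coboundary of a class $\alpha\in\mH^{11}(U)$.
Suppose that $\alpha$ extends to $\mathfrak{U}$. The coboundary of an extension is an element of
\[
 \mH^{12}_{\{0\}\times\Lambda}(\C^2\times\fX)=\mH^8_\Lambda(\fX)
\]
which restricts to the Thom class of $\Gr\subset Y$.
Let $g$ be its image in $\mH^8(\fX)=\mH^8(B\GL_2)$.
This is a symmetric polynomial of degree four in the Chern roots $u_1,u_2$.
It vanishes on $\fX\setminus\Lambda$.
It is nonzero, since its integral over $\Gr$ is the self-intersection number $6$ of the zero section.

Let $O$ be the complement of the zero section in $T^*\mathbb{P}^3$.
It parametrizes pairs of nonzero maps $a\colon\C^4\to\C$ and $b\colon\C\to\C^4$ with $ab=0$, up to
scaling. Adding a one-dimensional space with zero maps gives a morphism
\[
 O\times B\Gm\to\fX\setminus\Lambda .
\]
By the Gysin sequence, the kernel of $\Q[u_1,u_2]\to\mH^*(O)[u_2]$ is generated by $u_1^3$.
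So $g$ is divisible by $u_1^3$, and by symmetry it is divisible by $u_1^3u_2^3$.
This is impossible for a nonzero polynomial of degree four.
\end{proof}

\end{document}
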